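\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}

\begin{document}
\begin{center}
{\bf NON-RATIONAL MOISHEZON COMPACTIFICATIONS} \\
{\bf OF CONTRACTIBLE THREEFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1truecm

\section{Introduction}

Let $\overline X$ be a compact connected complex manifold of dimension $n$,
let $D\subset \overline X$ be a proper closed analytic subset and set
$X=\overline X\setminus D$. If $X$ has the integral homology of a point, then
$\overline X$ is called a compactification of a homology $n$-cell. The study
of these manifolds goes back to Van de Ven [V], who asked whether
$\overline X$ is rational when $n=2$. In that case $X$ is affine by a theorem
of Fujita [F], but it need not be $\C^2$, as Ramanujam [R] has shown.
Gurjar and Shastri [GS] proved that the answer is positive.

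For $n\geq 3$ the analogous problem is known as the generalized Van de Ven
question, see the surveys [Z] and [A\O]. Many contractible threefolds have
been constructed, e.g. by Kaliman [K] and by Koras and Russell [KR], but we
know of no non-rational example in this dimension. Rationality is a
hypothesis in the recent work of Liu and Roy [LR] on vector bundles over
contractible affine threefolds.

In this paper we answer the question in dimension three for Moishezon
compactifications. By Artin [A], these are the smooth proper algebraic spaces
over $\C$. A smooth Moishezon surface is projective, so for $n=2$ this is
exactly the setting of [GS].

\vspace{2mm}

\noindent {\bf Theorem.} {\em There are a Moishezon manifold $\overline X$ of
dimension three and a normal crossing divisor $D\subset\overline X$ such that

(i) $X=\overline X\setminus D$ is contractible, and in fact diffeomorphic to
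$\R^6$;

(ii) $\overline X$ is unirational, but not rational.

\noindent Such threefolds form uncountably many bimeromorphic equivalence
classes.}

\vspace{2mm}

Thus the theorem of Gurjar and Shastri fails, in this category, in the first
possible dimension. There is one limitation to be kept in mind. Our $X$ is a
small resolution of a nodal hypersurface in $\C^4$, and it is not a scheme.
The surveys quoted above deal with algebraic varieties, and {\em we do not
settle the case in which the threefold $\overline X$ is required to be
projective}, cf. \ref{scheme}.

The construction uses two fibrations of $X$. The first is a function
$t:X\to\C$ with zero fiber $\C^2$. Over $\C^*$ it is a fiber bundle whose
Alexander module is that of a torus knot, and this makes $X$ contractible.
The second is a conic bundle over the plane, degenerating along a rational
curve $\Delta$. When $\Delta$ has high degree and mild singularities, a
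theorem of Sarkisov shows that $X$ is not rational. Such a curve has many
nodes, and each of them gives a singular fiber of $t$ on the hypersurface.
The small resolution removes these singular fibers, so the topology of $X$
does not see the nodes at all.

The ingredients are classical. The simultaneous resolution of a node is due
to Atiyah [At]. The use of a monodromy $m$ with $m-Id$ invertible over $\Z$
is familiar from the study of links and of contractible hypersurfaces, see
[D], [K], [KR], and [CKSW] for a recent application. Our equations are
deformations of those of some Koras--Russell threefolds. The idea of
combining a discriminant curve of small genus with birational rigidity is
due to Sarkisov [Sa2], who obtained in this way non-rational conic bundles
with $H^3=0$.

The paper is organized as follows. In section 2 we construct the curves
$\Delta$ and the threefolds $X\subset\overline X$. In section 3 we compute
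the monodromy of $t$ and prove part (i), see \ref{contr} and \ref{R6}.
Section 4 deals with the conic bundle. It contains the proof of part (ii) in
\ref{irr}, and of the last claim in \ref{moduli}. In section 5 we write down
an explicit equation.

\section{Preliminaries, nodal curves and nodal hypersurfaces}

\subsection{Definition}\label{adm}
Fix an odd integer $d\geq 3$ and consider a Laurent polynomial
$$\varphi(s)=s^{-1}+c_0+c_1s+\dots+c_{d-2}s^{d-2},\qquad c_{d-2}\neq 0.$$
For a $d$-th root of unity $\zeta\neq 1$ set
$P_\zeta(s)=s(\varphi(s)-\varphi(\zeta s))$. Since $d-2$ is prime to $d$,
this is a polynomial of degree $d-1$, and $P_\zeta(0)\neq 0$. We call
$\varphi$ {\em admissible} if $\prod_{\zeta\neq 1}P_\zeta$ has only simple
roots.

The admissible $\varphi$ form a Zariski open subset $U_d\subset\C^{d-1}$. It
is not empty. Indeed, for $\varphi=s^{-1}+s^{d-2}$ one has
$$P_\zeta(s)=(1-\zeta^{-1})\bigl(1+(1+\zeta^{-1})s^{d-1}\bigr),$$
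and the numbers $1+\zeta^{-1}$ are non-zero and pairwise distinct.

\subsection{}\label{g}
From now on $\varphi$ is admissible. Define
$$g(t,z)=\prod_{s^d=t}\bigl(s\varphi(s)-sz\bigr).$$
The right hand side is a symmetric polynomial in the $d$ roots of $s^d=t$,
hence $g\in\C[t,z]$. As $g(0,z)=1$, we can write
$$g(t,z)=1+t\,h(t,z),\qquad h\in\C[t,z].$$
Near a point of $\C^*$ choose a branch of $t^{1/d}$ and set
$\theta_j(t)=\varphi(e^{2\pi ij/d}t^{1/d})$ for $j\in\Z/d\Z$. Since $d$ is
odd, the product of the roots of $s^d=t$ is $t$, and
\begin{equation*}
g(t,z)=-t\prod_{j}\bigl(z-\theta_j(t)\bigr).
\tag{1}
\end{equation*}
Let $\Delta\subset\P^2$ be the closure of the curve $\{g=0\}\subset\C^2$,
and set $\delta=(d-1)^2/2$.

\subsection{Lemma}\label{curve} {\em
(i) $\Delta$ is an irreducible curve of degree $d+1$, and $g$ is reduced. The
function field of $\Delta$ is $\C(s)$, where $t=s^d$ and $z=\varphi(s)$.

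(ii) $\Delta\cap\C^2$ has exactly $\delta$ singular points. Through each of
them pass exactly two of the branches $z=\theta_i(t)$, $z=\theta_j(t)$, and
$\theta_i-\theta_j$ has a simple zero there.

(iii) Every point of $\Delta$ has multiplicity at most $2$.}

\begin{proof}
By (1), and since $g(0,z)=1$, the curve $\Delta$ is the image of
$$\nu:\P^1\to\P^2,\qquad
s\mapsto [s^d:\varphi(s):1]=[s^{d+1}:s\varphi(s):s].$$
Two distinct points $s,s'\in\C^*$ have the same image if and only if
$s'=\zeta s$ and $P_\zeta(s)=0$ for some $\zeta\neq1$. Hence $\nu$ is
birational onto $\Delta$ and the functions $\theta_j$ are distinct. The three
polynomials defining $\nu$ have no common zero, which gives (i).

The product of the $P_\zeta$ has $(d-1)^2$ distinct non-zero roots. Each of
them is a simple root of exactly one factor. So they fall into $\delta$
pairs with the same image, and (ii) follows.

Finally, $\Delta$ has two points at infinity, $\nu(0)=[0:1:0]$ and
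$\nu(\infty)=[1:0:0]$, each with a single branch. Along the first one $1/z$
has order $1$. Along the second one $z/t$ has order $2$. This proves (iii).
\end{proof}

\subsection{The hypersurface $Y$}\label{Y}
Consider
$$Y=Y_\varphi=\{(x,y,z,t)\in\C^4\ :\ 2x+tx^2=y^2+h(t,z)\}.$$
It is irreducible: $2x+tx^2-h$ is not a square, since its discriminant with
respect to $x$ is $4g\neq0$. The zero fiber of $t$ is
$$E=\{t=0,\ 2x=y^2+h(0,z)\}\simeq\C^2.$$
Along $E$ the equation can be solved for $x$. Hence $Y$ is smooth and $t$ is
a submersion there. On the complement of $E$ we can use $u=1+tx$ instead of
$x$, and we get
\begin{equation*}
Y\setminus E\simeq\{(u,y,z,t)\in\C^3\times\C^*\ :\ u^2-ty^2=g(t,z)\}.
\tag{2}
\end{equation*}
Locally over $\C^*$ set $a=u-\sqrt t\,y$ and $b=u+\sqrt t\,y$. The equation
becomes
\begin{equation*}
ab=-t\prod_j\bigl(z-\theta_j(t)\bigr).
\tag{3}
\end{equation*}
Therefore $Y$ is smooth, and $t$ is a submersion, outside the set $\Sigma$
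of the $\delta$ points where $a=b=0$ and $z=\theta_i(t)=\theta_j(t)$ for some
$i\neq j$.

At a point of $\Sigma$, by \ref{curve}(ii), the functions $p=z-\theta_i$ and
$q=z-\theta_j$ are local coordinates on the $(t,z)$-plane, and $q-p$ is a
local coordinate on the $t$-line. After multiplying $b$ by a unit, the
equation (3) reads $ab=pq$. Thus $\Sigma$ consists of nodes.

\subsection{The threefolds $X$ and $\overline X$}\label{X}
In a small neighborhood of each node we blow up the surface $\{a=p=0\}$.
This gives a complex manifold $X=X_\varphi$ and a proper map $X\to Y$, which
is an isomorphism over $Y\setminus\Sigma$ and has a fiber $\P^1$ over each
node. (The choices made at the nodes play no role below.) Near such a fiber
$X$ is covered by two charts:
$$(a,q,\lambda)\ \mbox{ with }\ p=\lambda a,\ b=\lambda q;\qquad
(p,b,\mu)\ \mbox{ with }\ a=\mu p,\ q=\mu b.$$
In these charts $q-p$ equals $q-\lambda a$, resp. $\mu b-p$. Neither function
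has a critical point. Hence, as in [At],
\begin{equation*}
\mbox{the function } t:X\to\C \mbox{ is a submersion.}
\tag{4}
\end{equation*}

Take the closure of $Y$ in $\P^4$ and apply Hironaka's resolution to the
complement of $\Sigma$ in it. We get a complete variety $Y'\supset Y$, smooth
outside $\Sigma$, such that $Y'\setminus Y$ is a normal crossing divisor. The
above modification at the nodes turns $Y'$ into a compact complex manifold
$\overline X=\overline X_\varphi$, in which $D=\overline X\setminus X$ is a
normal crossing divisor. The field of meromorphic functions of $\overline X$
is $\C(Y)$. In particular $\overline X$ is Moishezon.

\section{The monodromy and the Alexander module}

\noindent We regard $E$ as a smooth divisor in $X$ and set
$M=X\setminus E$.

\subsection{Proposition}\label{fib} {\em The map $t:M\to\C^*$ is a
$C^\infty$ locally trivial fibration.}

\begin{proof}
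We compactify the fibers. Set $k=(d+1)/2$, $z'=1/z$ and
$g'(t,z')=(z')^dg(t,1/z')$. By (1) we have $g'(t,0)=-t$. Consider the two
hypersurfaces
$$u^2-ty^2=g(t,z)\,w^2\qquad\mbox{and}\qquad
(u')^2-t(y')^2=z'g'(t,z')\,w^2$$
in two copies of $\C^*\times\C\times\P^2$. Glue them by $z'=1/z$ and
$[u':y':w]=[z^{-k}u:z^{-k}y:w]$, and resolve the nodes as in \ref{X}. The
result $\overline M$ is proper over $\C^*$. By (2) it contains $M$ as the
complement of $B=\{w=0\}\cup\{z'=0\}$.

At a point with $w=0$, the other two homogeneous coordinates are non-zero.
We can set $y=1$ (resp. $y'=1$) and solve for $u$ (resp. $u'$). So $(t,z,w)$,
resp. $(t,z',w)$, are local coordinates on $\overline M$.

At a point with $z'=0$ and $w=1$ we can solve for $z'$, since
$g'(t,0)\neq0$. So $(t,\,u'-\sqrt t\,y',\,u'+\sqrt t\,y')$ are local
coordinates, and $B$ is defined by the product of the last two.

Together with (4), this shows that $\overline M\to\C^*$ is a proper
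submersion and that $B$ has relative normal crossings. Using a partition of
unity, any vector field on $\C^*$ lifts to a vector field on $\overline M$
tangent to all the local branches of $B$. The flows of such lifts trivialize
the pair $(\overline M,B)$ locally over $\C^*$.
\end{proof}

Choose a circle $|t|=\epsilon$ disjoint from $t(\Sigma)$, and let $F$ be the
fiber over $\epsilon$. It is the surface (3), with $d$ distinct roots
$\theta_j$. It contains the $2d$ lines
$$A_j=\{a=0,\ z=\theta_j\},\qquad B_j=\{b=0,\ z=\theta_j\}.$$
Let $m$ be the monodromy operator on $H^2(F,\Z)$ given by parallel transport
along this circle. The infinite cyclic covering of $M$ defined by $t$ is
homotopy equivalent to $F$. Hence $(H^2(F,\Z),m)$ is the second
cohomological Alexander module of $M$.

\subsection{Proposition}\label{mon} {\em
(i) $F$ is connected and simply connected, and $H^i(F,\Z)=0$ for $i\neq0,2$.

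(ii) There is an isomorphism
$$H^2(F,\Z)\simeq\Z[T]/(1+T+\dots+T^{d-1})$$
under which $m$ is multiplication by $-T$.

(iii) $m-Id$ is an automorphism of $H^2(F,\Z)$.}

\begin{proof}
The divisor of $a$ on $F$ is the sum of the disjoint lines $A_j$, each with
multiplicity one. Its complement is dense, and $(a,z)$ identifies it with
$\C^*\times\C$. The fundamental group of this complement is generated by a
small loop around $A_0$, and it maps onto $\pi_1(F)$. Hence $F$ is simply
connected. The Gysin sequence gives $H^i(F,\Z)=0$ for $i\geq3$ and
$$0\to H^1(F,\Z)\to\Z\to\bigoplus_j\Z\cdot A_j\to H^2(F,\Z)\to0,$$
where $1\in\Z$ is sent to $\pm\sum_jA_j$. This proves (i), and
$[A_j]\mapsto T^j$ defines the isomorphism in (ii).

When $t$ moves on the circle, the $2d$ lines move in smooth families, so
their classes are transported to each other by $m$. After one turn $\sqrt t$
changes sign, i.e. $a$ and $b$ are exchanged, and $\theta_j$ becomes
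$\theta_{j+1}$. Thus $m[A_j]=[B_{j+1}]$. But $A_{j+1}+B_{j+1}$ is the divisor
of the function $z-\theta_{j+1}$. Hence $m[A_j]=-[A_{j+1}]$, which proves
(ii).

Since $d$ is odd, in the above ring one has
$$(1+T)(T+T^3+\dots+T^{d-2})=T+T^2+\dots+T^{d-1}=-1.$$
So $1+T$ is a unit, and (iii) follows.
\end{proof}

Note that the characteristic polynomial of $m$ is
$(\lambda^d+1)/(\lambda+1)$, the Alexander polynomial of the torus knot of
type $(2,d)$. It does not depend on $\varphi$.

\subsection{Theorem}\label{contr} {\em For any odd $d\geq3$ and any
$\varphi\in U_d$, the manifold $X_\varphi$ is contractible.}

\begin{proof}
By \ref{fib} and \ref{mon}(i), the map $t$ induces an isomorphism
$\pi_1(M)\to\pi_1(\C^*)$. By (4), a small loop around $E$ is a generator.
This loop is trivial in $X$, and $\pi_1(M)\to\pi_1(X)$ is onto. Hence $X$ is
simply connected.

The Wang sequence
$$\dots\to H^i(M,\Z)\to H^i(F,\Z)\xrightarrow{\,m-Id\,}H^i(F,\Z)\to
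H^{i+1}(M,\Z)\to\dots$$
and \ref{mon} show that $t^*:H^*(\C^*,\Z)\to H^*(M,\Z)$ is an isomorphism. In
the Gysin sequence
$$\dots\to H^{i-2}(E,\Z)\to H^i(X,\Z)\to H^i(M,\Z)\to H^{i-1}(E,\Z)\to\dots$$
the divisor $E$ is contractible. The map $H^1(M,\Z)\to H^0(E,\Z)$ is
evaluation on a small loop around $E$, so it is an isomorphism. It follows
that $H^i(X,\Z)=0$ for $i>0$.

As the complement of a normal crossing divisor in a compact manifold, $X$ has
the homotopy type of a finite CW complex. Therefore its reduced homology
vanishes as well. We conclude by the theorems of Hurewicz and Whitehead.
\end{proof}

The next proof adapts the usual argument for contractible affine varieties,
see [D] and [Z].

\subsection{Corollary}\label{R6} {\em $X_\varphi$ is diffeomorphic to
$\R^6$.}

\begin{proof}
By Stallings [St], a contractible open manifold of dimension at least $5$
which is simply connected at infinity is diffeomorphic to a Euclidean space.

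The manifold $W=Y\setminus\Sigma$ is obtained from $X$ by removing a closed
submanifold of real codimension $4$. Hence it is simply connected. Choose
polynomials $f_1,\dots,f_r$ on $\C^4$ with common zero set $\Sigma$. We
include among them, for each of the four coordinates, a non-constant
polynomial in that coordinate alone. Set
$$\rho=(1+|x|^2+|y|^2+|z|^2+|t|^2)\sum_i|f_i|^2.$$
Then $\rho:W\to(0,\infty)$ is proper. It is strictly plurisubharmonic, since
the functions $f_i,xf_i,yf_i,zf_i,tf_i$ define an immersion of $W$. It is
also semialgebraic, so its critical values lie in some interval $(r_0,r_1)$
with $0<r_0<r_1<\infty$.

The compact manifold $N=\rho^{-1}[r_0,r_1]$ is a deformation retract of $W$.
A small perturbation of $\rho$ in the interior of $N$ is a Morse function
with all indices $\leq3$. Hence $N$ is obtained from a collar of
$L=\rho^{-1}(r_1)$ by attaching handles of index $\geq3$. It follows that $L$
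is connected and simply connected. Outside a compact set, $X$ is
diffeomorphic to $L\times(r_1,\infty)$, so $X$ is simply connected at
infinity.
\end{proof}

\subsection{Remark}\label{scheme}
The $\delta$ exceptional curves of $X\to Y$ are homologous to zero. On a
smooth algebraic variety, a complete irreducible curve has positive
intersection with the divisor complementary to an affine open set meeting
it. Hence $X$ is not an algebraic variety and $\overline X$ is not
projective. The affine hypersurface $Y$ is not contractible: it is obtained
from $X$ by collapsing $\delta$ disjoint $2$-spheres, so $b_3(Y)=\delta$.
This is why our method does not reach projective compactifications.

\section{Relations to conic bundles}

\subsection{}\label{conic}
Let $K=\C(t,z)=\C(\P^2)$. By (2), $\C(Y)$ is the function field of the smooth
conic
$$Q_\varphi:\ u^2-ty^2=g(t,z)\,w^2$$
over $K$. Its class in the Brauer group of $K$ is the quaternion symbol
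$\alpha_\varphi=(t,g)$.

Recall that such a class has a residue in $\C(\Gamma)^*/\C(\Gamma)^{*2}$
along every irreducible curve $\Gamma$ on a smooth model of $K$. The residue
depends only on the valuation defined by $\Gamma$. It is trivial if the conic
has a model with smooth fiber over the generic point of $\Gamma$. When it is
not trivial, the class is said to be ramified along $\Gamma$.

By \ref{curve}(i), the residue of $\alpha_\varphi$ along $\Delta$ is the
class of $t=s^d$ in $\C(s)$. Since $d$ is odd,
\begin{equation*}
\alpha_\varphi\ \mbox{ is ramified along }\Delta.
\tag{1}
\end{equation*}
The only other curves in $\P^2$ along which $\alpha_\varphi$ can be ramified
are the line $t=0$ and the line at infinity.

A {\em standard conic bundle} is a flat morphism $\pi:V\to S$ from a smooth
projective threefold to a smooth projective surface, with relative Picard
number one, whose fibers are plane conics. Its discriminant $C\subset S$ is
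the reduced curve over which the fibers are singular. We use the following
results of Sarkisov [Sa1], [Sa2]; see also the survey [P].

\subsection{Fact}\label{sark} {\em
(i) Any smooth conic over $K$ is the generic fiber of a standard conic bundle
$\pi:V\to S$ with $\C(S)=K$.

(ii) Let $\pi:V\to S$ be a standard conic bundle with
$|4K_S+C|\neq\emptyset$, and let $\pi':V'\to S'$ be any standard conic
bundle. Then for every birational map $\chi:V\dashrightarrow V'$ there is a
birational map $\gamma:S\dashrightarrow S'$ such that
$\pi'\circ\chi=\gamma\circ\pi$.}

\subsection{}\label{blow}
Let $\sigma:\tilde S\to\P^2$ be a composition of blow-ups of points. Let $H$
be the pull-back of a line, $G_i$ the total transform of the $i$-th
exceptional curve, and $\tilde\Delta$ the strict transform of $\Delta$. With
$e=d+1$ one has
\begin{equation*}
K_{\tilde S}\sim-3H+\sum_iG_i,\qquad \tilde\Delta\sim eH-\sum_im_iG_i,
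\qquad 0\leq m_i\leq2.
\tag{2}
\end{equation*}
The bound on $m_i$ comes from \ref{curve}(iii), since multiplicities do not
increase under blow-ups.

\subsection{Lemma}\label{eff} {\em Assume that $d\geq11$. Then any standard
conic bundle $\pi:V\to S$ with generic fiber $Q_\varphi$ satisfies
$|4K_S+C|\neq\emptyset$.}

\begin{proof}
Choose $\sigma$ as in \ref{blow} such that the induced birational map
$\tau:\tilde S\to S$ is a morphism. Since $e\geq12$, the divisor
$$4K_{\tilde S}+\tilde\Delta\sim(e-12)H+\sum_i(4-m_i)G_i$$
is linearly equivalent to an effective one. The same is then true for its
push-forward $4K_S+\tau_*\tilde\Delta$. By (1), $\tau_*\tilde\Delta$ is
either zero or a component of $C$.
\end{proof}

\subsection{Theorem}\label{irr} {\em For any odd $d\geq11$ and any
$\varphi\in U_d$, the threefold $\overline X_\varphi$ is not rational. Its
function field has a quadratic extension which is purely transcendental over
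$\C$; in particular $\overline X_\varphi$ is unirational.}

\begin{proof}
Let $\pi:V\to S$ be given by \ref{sark}(i) for the conic $Q_\varphi$. If
$\overline X$ were rational, there would be a birational map
$V\dashrightarrow\P^1\times\P^2$. By \ref{eff} and \ref{sark}(ii), it would
be compatible with $\pi$ and the projection to $\P^2$. Then
$Q_\varphi\simeq\P^1_K$ and $\alpha_\varphi=0$, contradicting (1).

On the other hand, $ab=g(t,z)$ shows that
$\C(Y)(\sqrt t)=\C(\sqrt t,z,a)$.
\end{proof}

Next we compare the threefolds obtained from different $\varphi$. The
argument is the classical one behind Noether's inequality for Cremona
transformations.

\subsection{Proposition}\label{class} {\em Let $d,d'\geq11$ be odd,
$\varphi\in U_d$ and $\psi\in U_{d'}$. If $\overline X_\varphi$ and
$\overline X_\psi$ are bimeromorphic, then $d=d'$ and the corresponding plane
curves $\Delta_\varphi$ and $\Delta_\psi$ are projectively equivalent.}

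\begin{proof}
By \ref{sark} and \ref{eff} there is a birational map
$\gamma:\P^2\dashrightarrow\P^2$ with $\gamma^*\alpha_\psi=\alpha_\varphi$.
Choose $\sigma$ as in \ref{blow} such that $\sigma'=\gamma\circ\sigma$ is a
morphism, and let $H'$ be the pull-back of a line by $\sigma'$. We apply (2)
to $\Delta=\Delta_\varphi$ and get
$$eK_{\tilde S}+3\tilde\Delta\sim\sum_i(e-3m_i)G_i,\qquad e-3m_i>0.$$
The class $H'$ is nef and $K_{\tilde S}\cdot H'=-3$. Hence
\begin{equation*}
3(\tilde\Delta\cdot H'-e)=\sum_i(e-3m_i)\,G_i\cdot H'\geq0.
\tag{3}
\end{equation*}
So $\sigma'(\tilde\Delta)$ is a curve of degree at least $e$, along which
$\alpha_\psi$ is ramified. By \ref{conic} this curve is $\Delta_\psi$.
Therefore $d'\geq d$, and $d'=d$ by symmetry.

Now the left hand side of (3) is zero, so $G_i\cdot H'=0$ for all $i$. Thus
$H'$ is a multiple of $H$. As $H'$ is nef and $(H')^2=1$, we get $H'\sim H$.
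This means that $\gamma$ is linear.
\end{proof}

\subsection{Corollary}\label{moduli} {\em Let $d\geq11$ be odd. The set of
those $\varphi\in U_d$ for which $\overline X_\varphi$ belongs to a given
bimeromorphic class is contained in an algebraic subset of dimension at most
$8$. Since $\dim U_d=d-1\geq10$, uncountably many classes occur for each
$d$.}

\begin{proof}
The curve $\Delta_\varphi$ determines $\varphi$ up to the substitutions
$s\mapsto\zeta s$ with $\zeta^d=1$. Hence the morphism
$\varphi\mapsto\Delta_\varphi$, from $U_d$ to the space of plane curves of
degree $d+1$, has finite fibers. Now use \ref{class} and $\dim PGL_3(\C)=8$.
\end{proof}

The theorem stated in the introduction follows from \ref{X}, \ref{contr},
\ref{R6}, \ref{irr} and \ref{moduli}.

\section{An Example}

\subsection{}\label{ex}
Take $\varphi=s^{-1}+s^{d-2}$, which is admissible by \ref{adm}. Then
$$g=\prod_{s^d=t}(1+t/s-sz)=t^{-1}\prod_{s^d=t}(s+t-zs^2).$$
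Let $\xi_1,\xi_2$ be the roots of $\xi^2-\xi-tz=0$. We have
$s+t-zs^2=-z(s-\xi_1/z)(s-\xi_2/z)$, and $\prod_{s^d=t}(s-c)=t-c^d$ for any
$c$. This gives
$$g=\xi_1^d+\xi_2^d-tz^d+t^{d-1}.$$
For $d=11$ one finds
$$\xi_1^{11}+\xi_2^{11}=1+11tz+44t^2z^2+77t^3z^3+55t^4z^4+11t^5z^5.$$
Hence the results above take the following concrete form.

\subsection{Proposition}\label{final} {\em The hypersurface in $\C^4$ given
by
$$2x+tx^2=y^2-z^{11}+t^9+11z+44tz^2+77t^2z^3+55t^3z^4+11t^4z^5$$
has exactly $50$ singular points, all of them nodes. It is unirational and
not rational, and its small resolution $X$ is diffeomorphic to $\R^6$.}

\subsection{Remark}
If all the coefficients $c_j$ in \ref{adm} are set equal to zero, then
$g=1-tz^d$. The curve $\Delta\cap\C^2$ is smooth, and $Y$ becomes the
Koras--Russell threefold $2x+tx^2=y^2-z^d$. This threefold is rational, since
its equation is linear in $t$. It has the same Alexander module as our
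examples, and its curve $\Delta$ still has degree $d+1$. However, $\Delta$
now has a point of multiplicity $d$ at infinity, so \ref{eff} does not apply.

\bigskip

\begin{thebibliography}{CKSW}

\bibitem[A]{A} M. Artin, Algebraization of formal moduli II. Existence of
modifications, Ann. of Math. 91 (1970), 88--135.

\bibitem[A\O]{AO} A. Asok, P. A. \O stv\ae r, $\mathbb A^1$-homotopy theory
and contractible varieties: a survey, in: Lecture Notes in Math. 2292,
Springer, 2021.

\bibitem[At]{At} M. F. Atiyah, On analytic surfaces with double points, Proc.
Roy. Soc. London Ser. A 247 (1958), 237--244.

\bibitem[CKSW]{CKSW} M. Corr\^ea, J. Koll\'ar, S. Schreieder, B. Wang,
Invisible singularities in complex algebraic geometry, arXiv:2608.10973.

\bibitem[D]{D} A. Dimca, Singularities and Topology of Hypersurfaces,
Universitext, Springer, 1992.

\bibitem[F]{F} T. Fujita, On the topology of non-complete algebraic surfaces,
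J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 503--566.

\bibitem[GS]{GS} R. V. Gurjar, A. R. Shastri, On the rationality of complex
homology 2-cells I, II, J. Math. Soc. Japan 41 (1989), 37--56 and 175--212.

\bibitem[K]{K} S. Kaliman, Smooth contractible hypersurfaces in $\C^n$ and
exotic algebraic structures on $\C^3$, Math. Z. 214 (1993), 499--509.

\bibitem[KR]{KR} M. Koras, P. Russell, Contractible threefolds and
$\C^*$-actions on $\C^3$, J. Algebraic Geom. 6 (1997), 671--695.

\bibitem[LR]{LR} H. Liu, B. Roy, Vector bundles on rational topologically
contractible affine threefolds, arXiv:2607.05444.

\bibitem[P]{P} Yu. G. Prokhorov, The rationality problem for conic bundles,
Russian Math. Surveys 73 (2018), 375--456.

\bibitem[R]{R} C. P. Ramanujam, A topological characterisation of the affine
plane as an algebraic variety, Ann. of Math. 94 (1971), 69--88.

\bibitem[Sa1]{Sa1} V. G. Sarkisov, Birational automorphisms of conic bundles,
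Math. USSR Izv. 17 (1981), 177--202.

\bibitem[Sa2]{Sa2} V. G. Sarkisov, On conic bundle structures, Math. USSR
Izv. 20 (1983), 355--390.

\bibitem[St]{St} J. Stallings, The piecewise-linear structure of Euclidean
space, Proc. Cambridge Philos. Soc. 58 (1962), 481--488.

\bibitem[V]{V} A. Van de Ven, Analytic compactifications of complex homology
cells, Math. Ann. 147 (1962), 189--204.

\bibitem[Z]{Z} M. Zaidenberg, Exotic algebraic structures on affine spaces,
St. Petersburg Math. J. 11 (2000), 703--760.

\end{thebibliography}

\end{document}
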